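\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Def*}{Definition}
\newtheorem{Rem}[Thm]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\mbs}{\mathbb S}
\newcommand{\lm}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\sa}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vr}{\varepsilon}
\newcommand{\X}{\mathsf X}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\ce}{\mathcal E}
\newcommand{\cg}{\mathcal G}
\newcommand{\ck}{\mathcal K}
\newcommand{\cp}{\mathcal P}
\newcommand{\rr}{\mathcal R}
\newcommand{\cu}{\mathcal U}
\newcommand{\cv}{\mathcal V}
\newcommand{\cw}{\mathcal W}
\newcommand{\one}{\mathbf 1}
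\newcommand{\inp}[2]{\langle #1,#2\rangle}

\title{Constructions of complete solutions for the spinorial Yamabe equation with an arbitrary singular set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the singular spinorial Yamabe problem on spheres. For every $m\ge2$ and every closed set $\Sigma\subsetneq S^m$, the critical Dirac equation has a nowhere vanishing solution on $S^m\setminus\Sigma$ whose associated conformal metric is complete. No assumption is made on the size or the regularity of $\Sigma$. The same holds on every closed connected spin manifold, for closed sets of positive Hausdorff dimension near whose boundary the metric is locally conformally flat.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main result}

The positive singular Yamabe problem asks for which closed sets $\Sigma\subset S^m$, $m\geq3$, the complement carries a complete conformal metric of constant positive scalar curvature. Two obstructions are classical. The set $\Sigma$ cannot be a single point \cite{CGS}, and by the theorem of Schoen and Yau \cite{SY} its Hausdorff dimension cannot exceed $(m-2)/2$. Schoen \cite{Sch} proved existence for all finite sets with at least two points. Mazzeo and Smale \cite{MS} and Mazzeo and Pacard \cite{MP96,MP99} treated unions of submanifolds. Very recently, Li and Zhang \cite{LZ} proved existence for all closed sets with at least two points and dimension less than $(m-2)/2$.

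On a Riemannian spin manifold $(M,g)$ of dimension $m\ge2$, the Dirac operator $D$ is conformally covariant as well. The corresponding critical equation is the spinorial Yamabe equation
\begin{equation}\label{SY}
D\psi=|\psi|^{\frac2{m-1}}\psi .
\end{equation}
A solution without zeros defines a metric $g_\psi=|\psi|^{4/(m-1)}g$ which has an eigenspinor of constant length. When $m=2$, this amounts to an isometric immersion of the universal cover into $\R^3$ with mean curvature one \cite{Fr,Am}.

Maalaoui, Sire and Xu \cite{MSX} formulated the \emph{singular spinorial Yamabe problem}: given a closed set $\Sigma\subset S^m$, solve \eqref{SY} on $S^m\setminus\Sigma$ so that $g_\psi$ is complete. By a reduction to ordinary differential equations they constructed Delaunay-type solutions, singular at two points or along a great circle, and proposed them as building blocks for more general constructions. To our knowledge, the problem has remained open even for a general finite set. We show that it has no obstruction at all.

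\begin{Thm}\label{main1}
Let $m\ge2$ and let $\Sigma\subsetneq S^m$ be any closed set. Then Eq.~\eqref{SY} has a smooth nowhere vanishing solution $\psi$ on $S^m\setminus\Sigma$ such that $g_\psi$ is complete. If $\Sigma$ is finite and has at least two points, one can choose $\psi$ with $|\psi|\asymp\dist(\cdot,\Sigma)^{-\frac{m-1}2}$.
\end{Thm}

Completeness is understood on each connected component. The last assertion is the counterpart of Schoen's theorem. The construction is local, and it extends to other manifolds.

\begin{Thm}\label{main2}
Let $(M,g)$ be a closed connected spin manifold of dimension $m\ge2$. Let $\Sigma\subsetneq M$ be a closed set of positive Hausdorff dimension, and assume that $g$ is locally conformally flat near $\partial\Sigma$. Then Eq.~\eqref{SY} has a smooth nowhere vanishing solution $\psi$ on $M\setminus\Sigma$ such that $g_\psi$ is complete.
\end{Thm}

\begin{Rem}
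Theorem \ref{main2} makes no assumption on the kernel of $D$ or on the Yamabe constant. On manifolds other than the sphere, we do not treat sets of dimension zero, nor metrics which fail to be locally conformally flat near $\partial\Sigma$.
\end{Rem}

The solution is a limit of solutions with finitely many singular points, all lying in $\Sigma$. At each step we insert a \emph{wall} of very small solutions, which adds a fixed amount to the distance to $\Sigma$. This is also the scheme of \cite{LZ} for the scalar equation, where covers with a packing property are used as well. Gaining completeness through successive walls goes back to Jorge and Xavier \cite{JX}, and grafting many small solutions is familiar from gauge theory \cite{Do}. To reach arbitrary sets for Eq.~\eqref{SY}, we need three further ingredients.

First, the ends must survive all later perturbations, although the linearized equation has more tempered solutions than the known families account for. We show that the Hamiltonian is definite on these modes, transversally to the sphere of cylindrical solutions. The cylindrical ends are then stable by an energy argument, in the spirit of \cite{Mi}.

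Second, a small solution has a tail of order $|x|^{1-m}$, and these tails cannot be summed over a large set. We construct solutions with arbitrarily fast decay, whose singular points lie in any prescribed set of positive Hausdorff content. The multipoles which cannot be reached from that set are cancelled by smooth bubbles placed outside it.

Third, spinors have no sign, so the fields in a wall may cancel along a curve. We exclude this by a random choice of the parameters, using the Lov\'asz local lemma \cite{EL}.

The plan of the paper is the following. Section 2 fixes the notation and the decomposition of spinors on the cylinder. Section 3 states the four propositions on which the construction rests. The building blocks are studied in Section 4. In Section 5 we construct the walls and prove the two theorems.

\section{Geometric preliminaries}

\subsection{General notation}

Put $\lm=\frac{m-1}2$ and $f(\psi)=|\psi|^{1/\lm}\psi$. We regard the spinor module $\mbs$ as a \emph{real} Euclidean space. Its dimension is $n=2^{[m/2]+1}>m$. Clifford multiplication by vectors is skew, with $v\cdot v=-|v|^2$. We often use
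\begin{equation}\label{fp}
|f'(a)|\le C|a|^{1/\lm},\qquad |f'(a+b)-f'(a)|\le C(|a|+|b|)^{1/\lm-1}|b| .
\end{equation}
The equation $D\psi=f(\psi)+F$ is conformally covariant, $\psi$ having weight $\lm$ and $F$ weight $\lm+1$ \cite{Hi}. We change the metric within its conformal class without comment. Equations are understood weakly. Continuous solutions of \eqref{SY} are $C^1$, and they are smooth where they do not vanish. We write $d_\psi$ for the distance of $g_\psi$.

Since $n>m$, Sard's theorem has the following consequence. If the evaluation of a smooth finite-dimensional family of spinors is a submersion onto $\mbs$ at each point of some set, then almost every member of the family has no zero in that set.

The fundamental solution of $D$ on $\R^m$ is $\Gamma(x)=-|S^{m-1}|^{-1}|x|^{-m}x$. For $N\in\{\lm,\lm+1,\dots\}$, let $\cw_N$ be the space of harmonic spinors on $\R^m\setminus\{0\}$ which are homogeneous of degree $-\lm-N$. Thus $\cw_\lm=\Gamma\cdot\mbs$. For $N>\lm$ and a unit spinor $\ga$, let $\cw_N^\ga\subset\cw_N$ consist of the spinors $\nabla u\cdot\ga$, with $u$ real, harmonic and homogeneous. At each $x\neq0$ their values fill the $m$-dimensional space $\R^m\cdot\ga$, which is orthogonal to $\ga$. It follows that the values of $\cw_N$ fill $\mbs$. By Sard's theorem on $S^{m-1}$, almost every element of $\cw_N^\ga$ has no zero.

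\subsection{Spinors on the cylinder}

Write $x=e^{-t}\theta$ with $\theta\in S^{m-1}$. Multiplying spinors by $|x|^\lm$ and sources by $|x|^{\lm+1}$, we turn $D\psi=f(\psi)+F$ into
\begin{equation}\label{cyl}
\partial_t\phi+A\phi=J(f(\phi)+F).
\end{equation}
Here $J$ is multiplication by $\theta$. To describe $A$, let $\mathcal M_k$ be the space of homogeneous harmonic polynomial spinors of degree $k$. Then $L^2(S^{m-1},\mbs)=\bigoplus_k(\mathcal M_k\oplus J\mathcal M_k)$ orthogonally \cite{GM}, and $A$ equals $\lm+k$ on $\mathcal M_k$ and $-\lm-k$ on $J\mathcal M_k$. We call $\mathcal M_k\oplus J\mathcal M_k$ the \emph{level} $k$, and denote by $\Pi_0$ the projection onto level $0$. Along solutions of \eqref{cyl}, the Hamiltonian
\[
H(\phi)=\int_{S^{m-1}}\Big(\frac12\inp{JA\phi}{\phi}+\frac\lm m|\phi|^{m/\lm}\Big)
\quad\text{satisfies}\quad \frac{dH}{dt}=-\int_{S^{m-1}}\inp F{\partial_t\phi}.
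\]

Fix a unit spinor $\ga$, and let $\xi$ run through an orthonormal basis of real spherical harmonics. If $\xi$ has degree $l\ge1$, put
\[
\xi^+=\big((l+m-2)\xi+\theta\cdot\nabla\xi\big)\cdot\ga\in\mathcal M_l,\qquad
\xi^-=(l\xi\theta+\nabla\xi)\cdot\ga\in\mathcal M_{l-1}.
\]
Denoting their $L^2$ normalizations by $\hat\xi^\pm$, we have
\begin{equation}\label{split}
\xi\ga=\sqrt{1-b_l}\;\hat\xi^+-\sqrt{b_l}\;J\hat\xi^-,\qquad b_l=\frac l{2l+m-2}.
\end{equation}
Let $\X_\xi$ be the span of $\xi^\pm$ and $J\xi^\pm$. For $l=0$ let it be the span of $\ga$ and $J\ga$. Let $\X_*$ be the orthogonal complement of all the $\X_\xi$.

Suppose $\phi=(\alpha+\beta\theta)\cdot\ga\ne0$ with $\alpha,\beta\in\R$. For $w\in\X_\xi$ the function $\inp w\phi$ is a multiple of $\xi$, and for $w\in\X_*$ it vanishes. Consequently these spaces are mutually orthogonal, and invariant under $A$, $J$ and $f'(\phi)$.

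The \emph{low modes} are the elements of the sum of level $0$ and the $\X_\xi$ with $l=1$. The \emph{high modes} form the orthogonal complement. Both spaces are invariant under the same three operators. We have $|A|\le\lm+1$ on the low modes and $|A|\ge\lm+1$ on the high modes. Let $\Pi_\ga$ be the projection onto the low modes. By \eqref{split}, a spinor $u$ which is harmonic near $0\in\R^m$ satisfies $\Pi_\ga u=0$ there if and only if
\begin{equation}\label{bal}
u(0)=0,\qquad \inp{\partial_iu(0)}\ga=0\quad(i=1,\dots,m).
\end{equation}

\subsection{The radial solutions}

For $\phi=(\alpha(t)+\beta(t)\theta)\cdot\ga$ and $F=0$, Eq.~\eqref{cyl} is the planar Hamiltonian system studied in \cite{MSX}:
\[
\alpha'=-\lm\alpha-|\phi|^{1/\lm}\beta,\qquad \beta'=\lm\beta+|\phi|^{1/\lm}\alpha .
\]
We call its nonzero solutions \emph{radial}. They satisfy $|\partial_t\log|\phi||\le\lm$. Those with $H\ne0$ are the periodic Delaunay-type solutions. Those with $H=0$ are homoclinic, and correspond on $\R^m$ to the bubbles
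\[
U_c(x)=(1+k^2|x|^2)^{-m/2}(1-kx)\cdot c,\qquad c\in\mbs\setminus\{0\},\quad k=|c|^{1/\lm}/m .
\]
At infinity $U_c=\Gamma a+O(|x|^{-m})$. The \emph{charge} $a$ is a positive multiple of $c/|c|^2$.

For $v\in\R^m$, the special conformal transformation
\[
\psi^v(x)=\frac{1+x\cdot v}{|1+x\cdot v|^m}\cdot\psi\Big(\frac{x-|x|^2v}{|1+x\cdot v|^2}\Big)
\]
preserves Eq.~\eqref{SY}. We have $U_c^v-U_c=(m\inp xv+x\cdot v)\cdot c+O(|x|^2)$. As $v$ varies, this linear term runs through the span of the $\xi^+$ with $l=1$ and $\ga=c/|c|$.

\section{Set up of the problem}

Let $M$ be a closed spin manifold. Until the proofs of the theorems, $\Sigma\subset M$ is a compact \emph{nowhere dense} set near which $g$ is locally conformally flat.

Given a finite set $P$ of \emph{poles}, a \emph{weight} is a continuous function $\om\ge0$ on the complement of $P$ with finitely many zeros. We put $\|F\|_\om=\operatorname{ess\,sup}|F|/\om$.

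\begin{Def*}
A \emph{stable solution} with poles $P\subset M$ is a map $S$, defined on a ball $\|F\|_\om\le\delta$, such that:
\begin{itemize}
\item[(S1)] $S(F)$ is a continuous solution of $D\psi=f(\psi)+F$ outside $P$, and $S$ is Lipschitz into $C^0(\ck)$ for every compact set $\ck$ disjoint from $P$;
\item[(S2)] $|S(F)|\asymp\dist(\cdot,P)^{-\lm}$, uniformly in $F$.
\end{itemize}
It is \emph{adapted} if $P\subset\Sigma$ and $\om$ has no zero in $\Sigma$. We use the same terms for the spinor $S(0)$.
\end{Def*}

\begin{Def*}
A \emph{block} of order $N$, with poles $P\subset B(0,1)\subset\R^m$, center $h^0\in\cw_N$ and constant $\Theta$, is a map $S(h,F)$ defined for $h\in\cw_N$ with $|h-h^0|\le1/\Theta$ and for $\|F\|_\om\le1/\Theta$. It is required to satisfy (S1) jointly in $(h,F)$, and (S2) on $B(0,1)$. On $\{|x|\ge1\}$ we require that
\begin{equation}\label{blk}
\om=|x|^{-\lm-N-1-\frac N{2\lm}},\qquad \Theta^{-1}\le|x|^{\lm+N}|S(h,F)|\le\Theta ,
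\end{equation}
and that $|x|^{\lm+N+\frac N{3\lm}}\big(S(h,F)-h\big)$ be bounded by $\Theta$ and $\Theta$-Lipschitz in $(h,F)$ for the supremum norm.
\end{Def*}

Thus a block absorbs small sources while its leading term at infinity stays exactly prescribed. Below, $\mathcal H^s_\infty(E)$ is the infimum of $\sum(\diam E_i)^s$ over all countable covers of $E$.

\begin{Prop}\label{PA}
Any two distinct points of $S^m$ are the poles of a stable solution with positive weight. Moreover, there are $\Theta,a_*>0$ with the following property. If $p,p'\in\bar B(0,\frac14)$, $|p-p'|\ge\frac18$, and $a\in\mbs$ satisfies $|a|=a_*|p-p'|^\lm$, then there is a block of order $\lm$ with poles $p,p'$, center $\Gamma a$, constant $\Theta$ and positive weight.
\end{Prop}

\begin{Prop}\label{PB}
Let $\psi$ be an adapted stable solution with poles $P$, and let $p\in\Sigma\setminus P$. Then $\psi$ is a limit, locally uniformly outside $P\cup\{p\}$, of adapted stable solutions with poles $P\cup\{p\}$.
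\end{Prop}

\begin{Prop}\label{PC}
For $0<s\le\frac12$ and $N>\lm$ there is $\Theta$ with the following property. Let $E\subset\bar B(0,\frac14)$ be compact with $\mathcal H^s_\infty(E)\ge\frac14$, and let $\ga$ be a unit spinor. Then there is a block of order $N$ and constant $\Theta$, with poles in $E$ and center in $\cw_N^\ga$. The zeros of its weight can be placed outside any given closed nowhere dense set.
\end{Prop}

\begin{Prop}\label{PD}
There is $c\in(0,1)$, depending only on $m$, with the following property. Let $\psi^0$ be an adapted stable solution, $\cu$ an open set containing its poles, and $\ck\subset M\setminus\Sigma$ a compact set. Let $\Sigma_0\subset\Sigma\setminus\cu$ be compact and contained in $\bar B(0,\frac12)$, in a conformally flat chart which contains $\bar B(0,1)$. Then there are an adapted stable solution $\psi$, arbitrarily close to $\psi^0$ in $C^0(\ck)$, and an open set $\cv\supset\cu\cup\Sigma_0$ containing its poles, such that
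\[
d_\psi(\ck,\cv)\ge c\min\{1,d_{\psi^0}(\ck,\cu)\}.
\]
\end{Prop}

\section{Analysis of the building blocks}

\subsection{The cylindrical case: Stability by energy}

The spinors $\Phi_\ga=\lm^\lm(1-\theta)\cdot\ga/\sqrt2$, with $|\ga|=1$, form a sphere $\ce$ of equilibria of \eqref{cyl}. We have $f'(\Phi_\ga)=\lm+\pi_\ga$, where $\pi_\ga$ is the pointwise orthogonal projection onto $\R\Phi_\ga$. For a field of endomorphisms $B$, put
\[
L_B=\partial_t+A-\lm J-JB .
\]
We use the standard weighted theory of translation invariant elliptic operators on cylinders \cite{LM}.

\begin{Lem}\label{spec}
Let $0\le\tau\le1$.
\begin{itemize}
\item[$(1)$] $L_{\tau\pi_\ga}w=0$ has no solution $e^{i\zeta t}w_0(\theta)\ne0$ with $0<|\operatorname{Im}\zeta|\le\frac12$.
\item[$(2)$] Let $B=\tau\one_{\{t<t_*\}}\pi_\ga$ with $t_*\in[-\infty,\infty]$. If $L_Bw=0$ and $|w|\le Ce^{t/4}$, then $w=0$. The same holds with $t$ reversed.
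\item[$(3)$] Let $\mathcal Z$ be the space of solutions of $L_{\pi_\ga}w=0$ with $|w|\le Ce^{|t|/4}$. Then $w\mapsto\Pi_0w(0)$ is an isomorphism from $\mathcal Z$ onto level $0$. If $\Pi_0w(0)\in(1-\theta)\cdot\mbs$, then $w(0)=\Pi_0w(0)$. The form
\[
H_2(w)=\frac12\int_{S^{m-1}}\inp{(JA+\lm+\pi_\ga)w}w
\]
is nonnegative on $\mathcal Z$, and vanishes only on the constant solutions tangent to $\ce$.
\end{itemize}
\end{Lem}

\begin{proof}
At frequency $\zeta$ the equation reads $(D_\zeta-\lm)w=\tau\pi_\ga w$, where $D_\zeta=-J(i\zeta+A)$. On level $k$,
\[
(D_\zeta-\lm)^{-1}=\frac{D_\zeta+\lm}{\zeta^2+k(k+2\lm)} .
\]
On $\X_*$ we have $\pi_\ga=0$, so $\zeta^2=-k(k+2\lm)$. On $\X_\xi$ with $l=0$ we find $\zeta^2=2\lm\tau$. Both (1) and (2) follow for these components.

For $l\ge1$, the operator $\pi_\ga$ has rank one on $\X_\xi$. By \eqref{split}, $\pi_\ga(D_\zeta-\lm)^{-1}\pi_\ga=K_l(\zeta)\pi_\ga$, where
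\[
K_l(\zeta)=\frac{(1-b_l)(l+2\lm)}{\zeta^2+l(l+2\lm)}-\frac{b_l(l-1)}{\zeta^2+(l-1)(l-1+2\lm)} .
\]
In particular $K_1=(m-1)/(\zeta^2+m)$. In the strip $|\operatorname{Im}\zeta|\le\frac12$ we have $\operatorname{Re}\zeta^2\ge-\frac14$, so $|K_1|\le\frac{m-1}{m-1/4}$ and $|K_l|\le\frac47$ for $l\ge2$. This proves (1). In (2), the component of $w$ in $\X_\xi$ solves an ODE with piecewise constant coefficients, so by (1) it lies in $e^{t/4}L^2$. By Plancherel's theorem $K_l$ is a strict contraction on this space. Hence $Bw=0$, and then $w=0$.

For (3), the same bounds show that the components with $l\ge2$ do not contribute to $\mathcal Z$. Put $G=JA+\lm+\pi_\ga$, so that the equation is $\partial_tw=JGw$. The space $\X_*$ contributes its level $0$, where $G$ is $0$ on the spinors $(1-\theta)\cdot b$ and $2\lm$ on the spinors $(1+\theta)\cdot b$. For $l=0$, all of $\X_\xi$ contributes, and $G$ has the eigenvalues $1$ and $2\lm$. For $l=1$, two exponents are $\zeta=\pm i$. Setting $e_\pm=(1-J)\hat\xi^\pm/\sqrt2$ and $w_*=Je_--\sqrt{m-1}\,e_+$, we compute
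\[
Ge_-=0,\qquad Gw_*=mJe_-,\qquad H_2(w_*)=\frac m2 .
\]
Hence the contribution of $\X_\xi$ is spanned by $e_-$ and $w_*$. Since $T_{\Phi_\ga}\ce=\{(1-\theta)\cdot b:b\perp\ga\}$, all the assertions follow.
\end{proof}

Let $q=3m/2$ and $C_t=[t-1,t+1]\times S^{m-1}$, and put
\[
\|w\|_k=\sup_te^{-|t|/4}\|w\|_{W^{k,q}(C_t)}\quad(k=0,1),\qquad \|F\|_*=\sum_{t\in\mathbb Z}\|F\|_{L^q(C_t)} .
\]
We call $B$ \emph{$\eta$-admissible} if there is $T\in[1/\eta,\infty]$ such that $B=0$ for $|t|>T$, and on each set $C_t\cap\{|t|\le T\}$ the field $B$ is uniformly within $\eta$ of some $\tau\pi_\ga$. Here $\tau\in[0,1]$ and $\ga$ may depend on the set, and $\tau=1$ on $C_0$.

\begin{Lem}\label{lin}
If $\eta$ is small, $B$ is $\eta$-admissible and $\|w\|_1<\infty$, then
\[
\|w\|_1\le C\big(\|L_Bw\|_0+|\Pi_0w(0)|\big).
\]
If $T<\infty$, the map $w\mapsto(L_Bw,\Pi_0w(0))$ is an isomorphism.
\end{Lem}

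\begin{proof}
Suppose that $\eta_j\to0$, that $\|w_j\|_1=1$, and that the right-hand side tends to zero. Choose $t_j$ where the norm is almost attained. Since the sets $C_t$ overlap, the local limits of the $B_j$ have constant $\tau\pi_\ga$ where they are not cut off. If $t_j$ is bounded, elliptic estimates give a nonzero limit $w\in\mathcal Z$ with $\Pi_0w(0)=0$. Otherwise $e^{-|t_j|/4}w_j(t_j+\cdot)$ subconverges to a nonzero solution as in Lemma \ref{spec}(2). Both cases are impossible.

For $B=0$ the map is an isomorphism, as one sees level by level. For $T<\infty$ it is an injective compact perturbation of that case.
\end{proof}

Put $\varrho_T(\phi)=\sup_{|t|\le T}\inf_{\Phi\in\ce}\|\phi-\Phi\|_{W^{1,q}(C_t)}$.

\begin{Lem}\label{nonlin}
Let $\eta$ be small. If $c$ belongs to level $0$ and $\dist(c,\ce)+\|F\|_*\le\eta^2$, then \eqref{cyl} has a unique solution on $\R\times S^{m-1}$ with $\Pi_0\phi(0)=c$ and $\varrho_\infty(\phi)\le\eta$. For two such data with $|c_1-c_2|\le\eta$,
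\[
\|\phi_1-\phi_2\|_1\le C\big(|c_1-c_2|+\|F_1-F_2\|_*\big).
\]
\end{Lem}

\begin{proof}
For $1/\eta\le T<\infty$, consider the truncated problem
\begin{equation}\label{trunc}
L_0\phi=\one_{\{|t|\le T\}}J\big(f(\phi)-\lm\phi+F\big),\qquad\Pi_0\phi(0)=c,\qquad\|\phi\|_1<\infty .
\end{equation}
We claim that, for $\eta$ small, no solution has $\varrho_T(\phi)=\eta$.

Suppose that $\phi_j$ are counterexamples with $\eta_j\to0$. Let $|t_j|\le T_j$, and let $\Phi_j\in\ce$ be $O(\eta_j)$-close to $\phi_j$ on $C_{t_j}$. Then $w_j=(\phi_j(t_j+\cdot)-\Phi_j)/\eta_j$ grows at most linearly, uniformly in $j$. Before the cut-off this follows from the overlap of the sets $C_t$. Beyond it, it follows from $L_0w_j=0$ and the growth condition. So $w_j$ subconverges in $W^{1,q}_{loc}$.

First take $t_j=0$, with $\Phi_j$ nearest to $c_j$. The limit is zero by Lemma \ref{spec}(3), so $H(\phi_j(0))-H(\ce)=o(\eta_j^2)$. The variation of $H$ on $[-T_j,T_j]$ is at most $C\eta_j\|F_j\|_*\le C\eta_j^3$. Hence $H(\phi_j(t))-H(\ce)=o(\eta_j^2)$ on this whole interval.

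Now choose $t_j$ and $\Phi_j$ realizing $\varrho_{T_j}(\phi_j)$, say with $t_j\ge0$. The limit $w$ solves $L_Bw=0$ with $B=\one_{\{t<t_*\}}\pi_\ga$, and $H_2(w(t))=0$ for $t<t_*$. By Lemma \ref{spec}(1), $w=w_c+O(e^{t/2})$ as $t\to-\infty$, with $w_c\in\mathcal Z$. Thus $H_2(w_c)=0$, and $w_c$ is a constant tangent to $\ce$. Such a constant solves $L_Bw_c=0$, so $w=w_c$ by Lemma \ref{spec}(2). Moving $\Phi_j$ along $\ce$, we find that $\varrho_{T_j}(\phi_j)=o(\eta_j)$. This contradiction proves the claim.

Join $(\Phi,0)$ to $(c,F)$ by a segment, where $\Phi\in\ce$ is nearest to $c$. As long as $\varrho_T\le\eta$, the linearization of \eqref{trunc} is uniformly invertible by Lemma \ref{lin}. The claim and the continuity method therefore solve \eqref{trunc} with $\varrho_T<\eta$. Letting $T\to\infty$ gives existence.

For two solutions put $V_i=|\phi_i|^{1/\lm}$, and denote averages by bars. Then
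\[
f(\phi_1)-f(\phi_2)=\bar V(\phi_1-\phi_2)+\big(\lm^{-2\lm}+O(\eta)\big)\inp{\bar\phi}{\phi_1-\phi_2}\bar\phi .
\]
If $\phi_i$ is close to $\Phi_{\ga_i}$ on $C_t$, the operator on the right is $\lm+|\bar\ga|^2\pi_{\bar\ga/|\bar\ga|}+O(\eta)$. This remains true when $\ga_1$ and $\ga_2$ are far apart. So $\phi_1-\phi_2$ solves a $C\eta$-admissible equation, and Lemma \ref{lin} gives the estimate and uniqueness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PA}]
The first assertion is Lemma \ref{nonlin}, with $c\in\ce$ fixed and the weight $e^{-|t|}$ on the cylinder.

For the second, use a M\"obius transformation sending $p,p'$ to the two ends and $\infty$ to a point $(0,\theta_*)$. A source of size $|x|^{-m-1/2}$ becomes a source of size $\dist(\cdot,(0,\theta_*))^{-1/2}$, which is in $L^q$. Since $W^{1,q}\subset C^{0,1/3}$, we obtain $\psi=\Gamma a+O(|x|^{-2\lm-1/3})$, with Lipschitz dependence on the data. The charge $a$ is the image of $\phi(0,\theta_*)$ under a linear similarity of ratio $|S^{m-1}||p-p'|^\lm$. The equilibria thus give all the charges in a sphere $|a|=a_*|p-p'|^\lm$.

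Take $c=(1-\theta)\cdot b$ near a given equilibrium. As $\eta\to0$, the difference quotients of $\phi$ with respect to $b$ subconverge to elements of $\mathcal Z$. By Lemma \ref{spec}(3), the map $b\mapsto\phi(0,\theta_*)-(1-\theta_*)\cdot b$ then has a small Lipschitz constant. Hence we can use $(a,F)$ as parameters in place of $(b,F)$. The constants are uniform by compactness.
\end{proof}

\subsection{The case of small necksize: Delaunay ends and bubbles}

We work on the unit ball, that is, on $\{t\ge0\}$. As in \cite{MP99}, the low modes are integrated from infinity. Let $\cb_\ga$ be the space with norm
\[
\|w\|=\sup e^{(\lm+3/4)t}|w|+\sup e^{(\lm+3/2)t}|\Pi_\ga w| .
\]
We define a bounded right inverse $\cg$ of $\partial_t+A$ on $\cb_\ga$ as follows. On the low modes, $\cg g(t)=-\int_t^\infty e^{(t'-t)A}g(t')\,dt'$. On the high modes, we extend $g$ by zero and convolve with the Green kernel of the whole cylinder. This kernel is locally integrable and decays like $e^{-(\lm+1)|t|}$.

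For nearby $\ga$, we identify the spaces $\cb_\ga$ by a smooth family of isomorphisms of level $1$ which commute with $A$ and respect the splitting into low and high modes.

\begin{Lem}\label{rad}
There is $\eta>0$ with the following property. Let $\phi$ be radial with $\sa=|\phi(0)|\le\eta$. Let $|v|\le\eta$ and $\|u\|,\|g\|\le\eta\sa$. Then
\begin{equation}\label{radeq}
w=\cg J\big(f(\phi^v+u+w)-f(\phi^v)+g\big)
\end{equation}
has a solution with $\|w\|\le C(\|u\|+\|g\|)$ and $|u+w|\le\frac12|\phi^v|$. Take as parameters $u/\sa$, $g/\sa$, $v$, $\ga$ and a small translation of $\phi$ in $t$. Then the first and second derivatives of $w/\sa$ with respect to the parameters are uniformly bounded.
\end{Lem}

\begin{proof}
We first show that $1-\cg Jf'(\phi)$ is uniformly invertible on $\cb_\ga$. For small $\eta$ the orbit of $\phi$ is close to $\{H=0\}$, and $|\phi|^{1/\lm}$ is integrable along the homoclinic orbits. So for any given $\delta>0$ and small $\eta$ we have $\int_t^{t'}|\phi|^{1/\lm}\le C_\delta+\delta(t'-t)$. By Gronwall's inequality, the propagator on the low modes is bounded by $Ce^{(\lm+5/4)|t-t'|}$. This suffices for these modes.

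On the high modes we work on the whole line, with the norm $\sup e^{(\lm+3/4)t}|w|$ and the potential $\one_{[0,T]}f'(\phi)$, where $|\phi(T)|\le\eta$. There are arbitrarily large such $T$. A uniform a priori estimate will give invertibility, by the Fredholm alternative and the limit $T\to\infty$. If the estimate failed as $\eta\to0$, translation would produce a nonzero high-mode solution of $w=\cg JBw$ with finite norm, where $B=0$ or $B=f'(U_c)$. The first case is absurd. In the second, $|B|\le Ce^{-|t|}$, and iteration gives $|w|\le Ce^{-(\lm+1/2)|t|}$.

This contradicts the nondegeneracy of the bubble \cite{Is}, which can be checked directly here. On $S^m$, the bubble is a multiple of a unit Killing spinor $\varphi$ with $D\varphi=\frac m2\varphi$. The spinor $w$ extends to $S^m$, vanishes at both poles, and solves $Dw=\frac m2w+\frac m{m-1}y\varphi$ with $y=\inp w\varphi$. The Lichnerowicz formula gives $-\Delta y=my$. On each parallel, $y$ is orthogonal to the spherical harmonics of degree at most one, so $y=0$. Then $w$ is a Killing spinor with a zero, and $w=0$.

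Finally, $|\phi|\ge\sa e^{-\lm t}$ and $|\phi^v-\phi|\le C|v|e^{-t}|\phi|$. For $\|W\|\le C\eta\sa$ we obtain
\[
|f(\phi^v+W)-f(\phi^v)-f'(\phi)W|\le C\Big(|v|e^{-t}+\frac{|W|}{|\phi|}\Big)|W|\le C\eta\|W\|e^{-(\lm+3/2)t},
\]
and the corresponding Lipschitz bound. So \eqref{radeq} is solved by contraction. The derivatives of $\phi$ and of $\phi^v-\phi$ with respect to the parameters are $O(|\phi|)$ and $O(e^{-t}|\phi|)$. Also $|f^{(k)}(a)|\le C|a|^{1+1/\lm-k}$. Differentiating the equation gives the last assertion.
\end{proof}

\begin{Lem}\label{lim}
In each of the following situations, $w/\sa$ and its first derivatives with respect to the parameters tend to zero on $\{0\le t\le1\}$, uniformly on smaller parameter balls:
\begin{itemize}
\item[$(1)$] $\phi=U_c$ with $|c|\to\infty$, $v=0$ and $\|g\|/\sa\to0$;
\item[$(2)$] $\phi$ tends locally uniformly to a fixed $U_c$ with $|c|$ small, and $g=f(U_c^v)-f(U_c^v+u)$.
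\end{itemize}
\end{Lem}

\begin{proof}
By interpolation it is enough to treat $w/\sa$ itself. Let $\cb'$ be defined like $\cb_\ga$, with both exponents lowered by $\frac1{10}$. The operator $\cg$ is bounded on $\cb'$. A bounded sequence in $\cb_\ga$ which tends to zero locally uniformly tends to zero in $\cb'$. This proves (1). In case (2) it shows that
\[
w=\cg J\big(f(U_c^v+u+w)-f(U_c^v+u)\big)+o(1)\quad\text{in }\cb' .
\]
The expression in parentheses is bounded by $C\sa^{1/\lm}e^{-t}|w|$, so it can be absorbed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PB}]
Take flat coordinates centered at $p$. Let $\psi_0=S(F_0)$, where $F_0$ is small for the weight $\om'=\om\min\{1,\dist(\cdot,p)\}^{1/2}$. By the pointwise Schauder estimate, $\psi_0$ is an affine function up to $O(|x|^{3/2})$, with Lipschitz dependence on $F_0$.

Put $c=\psi_0(0)\ne0$ and $\ga=c/|c|$. The linear part of $\psi_0-U_c$ is harmonic. Hence there is a unique $v$ such that the linear part of $u=\psi_0-U_c^v$ is a high mode. Dilate a small ball $B(0,\ell)$ to the unit ball. Then $\sa=O(\ell^\lm)$, $|v|\le C\ell$ and $\|u\|\le C\ell\sa$. We fix $\ell$ so small that Lemma \ref{rad} applies.

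Choose a Delaunay-type solution which is close, at $t=0$, to the bubble obtained for $F_0=0$. For nearby $F_0$, translate it and change $\ga$ exactly as for $U_c$, and call the result $\phi$. Let $w$ be as in Lemma \ref{lim}(2), and put $\Delta=\phi^v-U_c^v+w$. Then $\psi_0+\Delta=\phi^v+u+w$ solves $D\psi=f(\psi)+F_0$ on the punctured ball, and its length is comparable to $|x|^{-\lm}$.

Let $\chi$ be a cut-off function supported in the unit ball and equal to $1$ for $|x|\le\frac12$. The spinor $\psi=\psi_0+\chi\Delta$ solves $D\psi=f(\psi)+F_0-\rr(F_0)$, where
\[
\rr=f(\psi_0+\chi\Delta)-f(\psi_0)-\chi\big(f(\psi_0+\Delta)-f(\psi_0)\big)-\nabla\chi\cdot\Delta
\]
is supported in $\frac12\le|x|\le1$. By Lemma \ref{lim}, $\rr$ and its Lipschitz constant tend to zero as the Delaunay-type solution approaches the bubble. Solving $F_0-\rr(F_0)=F$ by contraction gives the required stable solutions, with weight $\om'$.
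\end{proof}

\subsection{The blocks of high order: A linear model}

Fix $N>\lm$ and a non-integer $K\in[\lm+N+\frac N{3\lm},\lm+N+\frac N{2\lm}]$. Let $\cp$ be the space of harmonic polynomial spinors of degree less than $K-2\lm$. Suppose that $\mu$ is the sum of finitely many point charges and a density of size $O((1+|x|)^{-K-1})$. The Taylor expansion of $\Gamma$ shows that, for $h\in\cw_N$,
\begin{equation}\label{mult}
\Gamma*\mu=h+O(|x|^{-K})\quad\text{if}\quad \int\inp Q{d\mu}=\mathfrak m_h(Q):=\int_{S^{m-1}}\inp{\theta\cdot h}Q\quad\text{for all }Q\in\cp .
\end{equation}

Let $Y,Z\subset\R^m$ be disjoint finite sets, carrying charges $a_x\in\mbs$. We will put blocks of order $\lm$ at the points of $Y$, and bubbles at the points of $Z$. Set
\[
\Psi_a=\sum_{x\in Y\cup Z}\Gamma(\cdot-x)a_x,\qquad\Psi^x_a=\Psi_a-\Gamma(\cdot-x)a_x .
\]
In view of \eqref{mult} and \eqref{bal}, we introduce
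\[
\cc(a)=\Big(Q\mapsto\sum_x\inp{a_x}{Q(x)},\ \big(\Psi_a^z(z),\inp{a_z}{\nabla\Psi_a^z(z)}\big)_{z\in Z}\Big)\in\cp^*\times(\mbs\times\R^m)^Z .
\]

\begin{Lem}\label{alg}
Let $E_0\subset\bar B(0,\frac14)$ be a convergent sequence of distinct points. There is a finite set $Z\subset B(0,\frac12)\setminus\bar E_0$ with the following properties.
\begin{itemize}
\item[$(1)$] Suppose that $Y\subset E_0$ and that all the $a_z$ are nonzero. For every $x_0\notin Z$, the differential of $(\cc(a),\Psi_a(x_0))$ with respect to the charges at $Z\cup(E_0\setminus\{x_0\})$ is onto.
\item[$(2)$] For every $\mathfrak m\in\cp^*$ there are a finite set $Y\subset E_0$ and charges, with all $a_z\ne0$, such that $\cc(a)=(\mathfrak m,0)$.
\end{itemize}
\end{Lem}

\begin{proof}
\emph{Choice of $Z$.} Let $y_\infty$ be the limit of $E_0$. The real analytic germs at $y_\infty$ which vanish on a tail of $E_0$ form a finitely generated ideal, and $y_\infty$ is not isolated in its zero set. By the curve selection lemma \cite{BM}, all these germs vanish on a nonconstant analytic arc $y(\zeta)$ with $y(0)=y_\infty$.

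Fix a small $\zeta_0>0$ with $y'(\zeta_0)\ne0$, and put $q_x(\zeta)=\sum_i(y_i(\zeta)-x_i)^2$. By Rouch\'e's theorem there is a small complex disc about $\zeta_0$ in which every $q_x$, $x\in\R^m$, has at most two zeros. If $z$ is close to $y(\zeta_0)$ and off the arc $y([0,2\zeta_0])$, then $q_z$ has two simple conjugate zeros $\zeta_z,\bar\zeta_z$ in this disc. We take for $Z$ a generic set of such points, so that these pairs of zeros are disjoint.

Consider also the semialgebraic family of all spinors
\begin{equation}\label{fam}
Q+\Gamma(\cdot-x)c+\Gamma(\cdot-x')c'-\partial_\tau\Gamma(\cdot-x')b ,
\end{equation}
with $Q\in\cp$, $x,x',\tau\in\R^m$ and $c,c',b\in\mbs$. Let $d$ be its number of parameters. The zero set of a nonzero member has dimension at most $m-1$. So the $(d+1)$-tuples of points on which some nonzero member vanishes form a set of dimension at most $d+(d+1)(m-1)<(d+1)m$. We take $|Z|=d+2$. By genericity, no nonzero member of \eqref{fam} vanishes at $d+1$ points of $Z$.

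\emph{Proof of $(1)$.} Suppose that a functional $(Q,(c_z,\tau_z)_z,c)$ annihilates the image of the differential. Varying the charges on $E_0$, we see that
\[
\Upsilon=Q+\Gamma(\cdot-x_0)c+\sum_zT_z,\qquad T_z=\Gamma(\cdot-z)c_z-\partial_{\tau_z}\Gamma(\cdot-z)a_z ,
\]
vanishes on $E_0\setminus\{x_0\}$. If $x_0$ lies on the arc, the singularity there forces $c=0$. In all cases $\Upsilon$ vanishes on the arc.

Extend scalars to $\mbs\otimes_\R\mathbb C$, and continue $\Upsilon(y(\zeta))=0$ analytically in the disc. For every $z\in Z$, with at most one exception, all the terms other than $T_z$ are regular at $\zeta_z$. Writing $v=y(\zeta)-z$, we deduce that
\[
q_z^{-m/2}\Big(v\cdot c_z-\tau_z\cdot a_z+m\frac{\inp{\tau_z}v}{q_z}\,v\cdot a_z\Big)
\]
is bounded near $\zeta_z$. At this point $v\ne0$ and $v\cdot v=0$. A nonzero complex vector annihilates no nonzero element of $\mbs$. So the leading singularity gives $\inp{\tau_z}v=0$ at $\zeta_z$. The next one gives $\tau_z\cdot a_z=v\cdot\tilde c$ for some complex $\tilde c$. Multiplying by $v$ we find $\tau_z=0$, and then $c_z=0$.

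Thus $\Upsilon$ belongs to the family \eqref{fam}. Varying $a_z$ at a non-exceptional point gives $\Upsilon(z)=0$. By the choice of $Z$ we get $\Upsilon\equiv0$, so the functional is zero.

\emph{Proof of $(2)$.} The evaluation of $\cp$ at any $d+1$ points of $Z$ is injective. Hence we can choose $a_z\ne0$ with $\sum_z\inp{a_z}{Q(z)}=\mathfrak m(Q)$ for all $Q\in\cp$. With these charges fixed, $\cc(a)-(\mathfrak m,0)$ is affine in the charges on $E_0$. By the argument above, with $c=0$ and no exceptional point, a functional which annihilates its linear part has all $c_z$ and $\tau_z$ equal to zero. Such a functional also annihilates the constant term. So the affine equation is solvable.
\end{proof}

\begin{Lem}\label{model}
Let $E'\subset\bar B(0,\frac14)$ be a nonempty perfect set. Let $e\in\mbs$ and $0<\delta<|e|$, and let $h^0\in\cw_N$ have no zero. Then there are finite disjoint sets $Y\subset E'$ and $Z\subset B(0,\frac12)$, a number $\tau>0$, and nonzero charges $a$ such that:
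\begin{itemize}
\item[$(1)$] for each $y\in Y$, either $|a_y-e|<\delta$ or $|a_y+e|<\delta$;
\item[$(2)$] $\cc(a)=(\mathfrak m_{\tau h^0},0)$, and $d\cc(a)$ is onto;
\item[$(3)$] $\Psi_a$ has no zero.
\end{itemize}
After any small displacement of the points, these properties hold for nearby charges.
\end{Lem}

\begin{proof}
Apply Lemma \ref{alg}(2) to a sequence $E_0\subset E'$ and to $\mathfrak m_{h^0}$. Multiply the charges by a small $\tau$, so that $|a_y|<\delta/2$ on $Y$. The field $\Psi_a$ has no zero near $Z$, and by \eqref{mult} it has none near infinity. So its zeros lie in a compact set $\ck$ which is disjoint from $Z$ and is a neighborhood of $\bar E_0$. The same is true for the small perturbations made below, which preserve the value of $\cc$.

By Lemma \ref{alg}(1) and compactness, we can enlarge $Y$, with zero charges at the new points, so that the following holds. For every $x\in\ck$, the differential of $(\cc(a),\Psi_a(x))$ is uniformly onto with respect to the charges located at a definite distance from $x$.

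Now add $e$ to each $a_y$, and put the charge $-e$ at a new point of $E'$ very close to $y$. This changes $\cc$ and the above differentials arbitrarily little. The implicit function theorem then restores (2). On the manifold defined by (2), the map $a\mapsto\Psi_a(x)$ is a submersion for every $x\in\ck$ other than the poles. Sard's theorem gives (3). The last assertion follows from the implicit function theorem, since $\Psi_a$ is dominated by its leading terms near the poles and near infinity.
\end{proof}

\subsection{The blocks of high order: Gluing}

\begin{proof}[Proof of Proposition \ref{PC}]
The admissible sets $E$ form a compact family for the Hausdorff distance. It is therefore enough to find a constant $\Theta$ which works near a given pair $(E,\ga)$.

\emph{Step 1. Pairs of points at a common scale.} By Frostman's lemma \cite{Ma}, $E$ carries a probability measure $\mu$ with $\mu(B(y,r))\le Cr^s$. Fix $\beta>1$ close to $1$, and put
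\[
r_k=\beta^{-k},\qquad G_k(y)=\log\frac{\mu(B(y,r_k))}{\mu(B(y,r_{k+1}))}\ge0 .
\]
The partial sums of $\sum G_k$ grow at least linearly. So $\int G_k\,d\mu$ is bounded below for infinitely many $k$. By Fubini's theorem and a covering argument, $\int e^{G_k}d\mu\le C$. Hence $\mu\{G_k>0\}$ is bounded below for these $k$.

A weak limit of the restrictions of $\mu$ to these sets is nonzero and has no atom. Its support $E'$ is perfect. Along a fixed subsequence, every point of $E'$ is a limit of pairs $y_k,y_k'\in E$ with $r_{k+1}\le|y_k-y_k'|\le r_k$.

Put $\rho=5r_k$, and fix $e\in\mbs$ with $|e|=a_*5^{-\lm}$. If $\beta-1$ and $\delta$ are small, Proposition \ref{PA} provides on each such pair a block, dilated by $\rho$, which realizes all the charges $\rho^\lm a$ with $|a-e|\le2\delta$. The same holds for $-e$.

Apply Lemma \ref{model} with $h^0\in\cw_N^\ga$. For large $k$, move each $y\in Y$ to the corresponding point $y_k$. Also move $Z$ slightly, off the given nowhere dense set.

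\emph{Step 2. The ansatz.} Fix a small $\ell>0$, independent of $\rho$. For $x\in Y\cup Z$, let $\chi_x$ be a cut-off function supported in $B(x,\ell)$ and equal to $1$ on $B(x,\ell/2)$. Let $\Omega$ be the complement of the balls $B(x,\ell/2)$.

The unknowns are a spinor $g$ supported in $\Omega$, with $\sup(1+|x|)^{K+1}|g|$ small, and small sources $F_y$ for the blocks. Let $h\in\cw_N$ be close to $\tau h^0$, and put $u_x=\Psi_a^x+\Gamma*g$. Since $d\cc$ is onto, we can choose $a=a(g,h)$ smoothly so that
\[
\Psi_a+\Gamma*g=h+O(|x|^{-K}),\qquad u_z(z)=0,\qquad\inp{a_z}{\nabla u_z(z)}=0\quad(z\in Z).
\]
For $y\in Y$, let $\psi_y$ be the block with charge $\rho^\lm a_y$ and source $F_y$. For $z\in Z$, let $\phi$ be the bubble centered at $z$ with charge $\rho^\lm a_z$. We apply Lemma \ref{rad} on $B(z,\ell)$, with $v=0$, with $u=\rho^\lm u_z$, and with the external source $\one_{B(z,\ell/2)}F$. This is possible by \eqref{bal}, and because $\|u\|/\sa=O(\ell^{2\lm})$. Put $\psi_z=\phi+w$, and
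\[
\psi=\rho^\lm(\Psi_a+\Gamma*g)+\Delta,\qquad\Delta=\sum_{x\in Y\cup Z}\chi_x\big(\psi_x-\rho^\lm\Gamma(\cdot-x)a_x\big).
\]
Near $y\in Y$ this equals $\psi_y+\rho^\lm u_y$. There we replace it by $\psi_y+\rho^\lm\zeta u_y$, where $\zeta=0$ on $B(y,\rho)$ and $\zeta=1$ outside $B(y,2\rho)$.

\emph{Step 3. The fixed point.} The equation $D\psi=f(\psi)+F$ holds on each $B(z,\ell/2)$, including the center, where $\psi$ is continuous. It holds elsewhere if
\[
g=\rho^{-\lm}\one_\Omega\big(f(\psi)+F-D\Delta\big),\qquad
F_y=\one_{B(y,\ell/2)}\big(f(\psi)-f(\psi_y)-\rho^\lm\nabla\zeta\cdot u_y+F\big).
\]
Apart from $F$, both right-hand sides tend to zero with $\rho$, together with their Lipschitz constants. Indeed, on $\Omega$ we have $\rho^{-\lm}|f(\psi)|\le C\rho(1+|x|)^{-K-1}$. On the cut-off annuli, $D\psi_x=O(\rho^{\lm+1})$ and $\psi_x-\rho^\lm\Gamma(\cdot-x)a_x=o(\rho^\lm)$, by the definition of a block and Lemma \ref{lim}(1). In the coordinates of the block at $y$, \eqref{fp} bounds the second right-hand side by
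\[
C\rho^{2\lm}|x|^{-2}\le C\rho^{1/2}|x|^{-m-1/2}\qquad(1\le|x|\le\ell/\rho),
\]
and it vanishes for $|x|\le1$. The Lipschitz bounds are the same.

Choose a weight which has the form \eqref{blk} for $|x|\ge1$, is small enough in the balls, and vanishes like $|x-z|^{1/2}$ at $Z$. For small $\rho$ and small $\|F\|_\om$, the contraction principle applies. The solution has no zero in $\Omega$, by Lemma \ref{model}(3). It has none in the balls, where $\psi_y$ or the bubble dominates. We obtain a block with center $\rho^\lm\tau h^0$.

Once $\rho$ is fixed, all the estimates persist under small displacements of the poles and of $Z$. So the same constant serves for all sets close to $E$. For unit spinors close to $\ga$, we move the center slightly and double the constant.
\end{proof}

\section{Construction of the complete solutions}

In Subsections \ref{s51}--\ref{s53} we prove Proposition \ref{PD}. Let $S_0$ be the given stable solution, with weight $\om_0$ and $S_0(0)=\psi^0$. We may assume that $g$ is flat on $\bar B(0,1)$.

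Put $\vartheta=\frac1{8(\lm+1)}$. The other constants are chosen in the following order:
\begin{itemize}
\item a small $s>0$, an order $N\ge1/s$, and $\Theta$ from Propositions \ref{PA} and \ref{PC};
\item a small amplitude $\sa>0$, which still depends only on $m$;
\item a small threshold $\kappa>0$, depending on the data;
\item a small scale $\vr>0$.
\end{itemize}
Constants $C$ may depend on $m,s,N,\Theta$. Constants $C_0$ may also depend on $\sa$ and on the data, but not on $\kappa$ or $\vr$. In exponents, the constant implicit in $O(\cdot)$ depends only on $m$. We write $L=\sa^{-s/\lm}$.

\subsection{Covering the singular set}\label{s51}

Consider the finite covers of $\Sigma_0$ by compact subsets $E_i$ of diameter at most $\vr$. Choose one for which $\sum(\diam E_i)^s$ is within $\vr^2$ of the infimum. We may assume that no admissible merging of its members lowers the sum. Members reduced to a point are set aside.

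Call $E_i$ \emph{rich} if $\mathcal H^s_\infty(E_i)\ge\frac12(\diam E_i)^s$, and \emph{poor} otherwise. A poor set can be replaced by a finite cover of half its cost, so
\begin{equation}\label{poor}
\sum_{\text{poor}}(\diam E_i)^s\le2\vr^2 .
\end{equation}
Choose $p_i\in E_i$. Put $N_i=N$ if $E_i$ is rich and $N_i=\lm$ if it is poor, and set
\[
\rho_i=4\diam E_i,\qquad r_i=\sa^{-1/N_i}\rho_i,\qquad B_i=B(p_i,r_i).
\]
By Vitali's lemma we keep a disjoint subfamily such that the balls $3B_i$ cover $\Sigma_0$, except for the finitely many points set aside. We have
\begin{equation}\label{pack}
\sum_{B_j\subset B(x,R)}r_j^s\le CL\max\{1,R/\vr\}^mR^s .
\end{equation}
For $2R\le\vr$ this follows from the merging property, and for $2R>\vr$ from almost minimality. If the sum is restricted to poor indices, the maximum can be omitted, by \eqref{poor}.

On each $E_j$ we place a block of order $N_j$, centered at $p_j$ and dilated by $\rho_j$. For a poor set we use Proposition \ref{PA}, with two points realizing the diameter. For a rich set we use Proposition \ref{PC}, with
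\[
\ga_j=\psi^0(p_j)/|\psi^0(p_j)|
\]
and with the zeros of the weight outside $\Sigma$. Denote this block by $\psi_j$, its parameters by $(h_j,F_j)$, and its leading term by $\hat h_j=\rho_j^{N_j}h_j(\cdot-p_j)$. Put
\[
d_j=|x-p_j|,\quad\nu_j=\Big(\frac{r_j}{d_j}\Big)^{N_j},\quad w_j=\sa d_j^{-\lm}\nu_j,\quad\tilde w_j=\sa d_j^{-\lm}\nu_j^{1-2\vartheta},\quad\mu_j=\sa r_j^{-\lm}.
\]
For $d_j\ge\rho_j$, the definition of a block reads
\begin{equation}\label{blk2}
|\psi_j|\asymp w_j,\qquad|\psi_j-\hat h_j|\le Cw_j(\sa\nu_j)^{\frac1{3\lm}},\qquad\om_j=d_j^{-1}w_j(\sa\nu_j)^{\frac1{2\lm}} ,
\end{equation}
with the corresponding Lipschitz bounds.

We say that $j$ is \emph{active} at $x$ if $\tilde w_j(x)>\kappa$. This happens in a ball about $p_j$ of radius
\begin{equation}\label{act}
R_j\le C(\sa,\kappa)\,\rho_j^{N_j/(N_j+2\lm)} .
\end{equation}

\begin{Lem}\label{sum}
Let $\frac12\le b\le1$, and let $I$ be a set of indices such that $x\notin\frac12B_j$ for $j\in I$. Then
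\[
\sum_{j\in I}d_j^{-\lm}\nu_j^{b+2\vartheta}\le CL\max_{j\in I}d_j^{-\lm}\nu_j^b .
\]
In particular, $\sum_Iw_j\le CL\max_I\tilde w_j$ and $\sum_Iw_j\nu_j^{1/(3\lm)}\le CL\max_Iw_j$.
\end{Lem}

\begin{proof}
Let $T$ be the maximum, and consider the indices with $R\le d_j<2R$. For these, $\sum\nu_j^\vartheta\le CL$. For the rich ones this follows from disjointness and $\vartheta N\ge m$. For the poor ones it follows from \eqref{pack} and $\vartheta\lm\ge s$. Also $\nu_j^b\le C\min\{1,TR^\lm\}$. So these indices contribute at most $CLR^{-\lm}\min\{1,TR^\lm\}^{1+\vartheta/b}$. It remains to sum over dyadic $R$.
\end{proof}

\subsection{Inserting a wall}

Let $\zeta_j$ be a cut-off function which vanishes on $B(p_j,\rho_j)$ and equals $1$ outside $B(p_j,2\rho_j)$. Let $\zeta_0$ be a fixed cut-off function, equal to $1$ near $\Sigma_0$ and supported in $B(0,1)$, away from the old poles and the zeros of $\om_0$. Including the index $0$, with $\psi_0=S_0(F_0)$, put
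\[
\chi_i=\prod_{j\ne i}\zeta_j,\qquad\psi=\sum_i\chi_i\psi_i,\qquad\rr=f(\psi)-\sum_i\big(\chi_if(\psi_i)+\nabla\chi_i\cdot\psi_i\big).
\]
For $i\ne0$, let $\Omega_i$ consist of $\frac12B_i$, and of the points outside all the $\frac12B_j$ at which $i$ is active and is the first index maximizing $\tilde w_j$. Let $\Omega_0$ be the rest of $M$. For small $\vr$ we have $\chi_i=1$ on $\Omega_i$. Hence $D\psi=f(\psi)+F$ provided that
\begin{equation}\label{fix}
F_i=\one_{\Omega_i}(\rr+F)\qquad\text{for all }i .
\end{equation}
We measure $F$ with a weight $\om$ which is at most $\om_i$ on $\Omega_i$ and has no zero in $\Sigma$. On the families $(F_i)$ and $h=(h_j)$ we use maximum norms.

\begin{Lem}\label{wall}
For every $h$ and all small $F$, the system \eqref{fix} has a solution which is Lipschitz in $(h,F)$. For $F=0$, the $F_i$ are $1$-Lipschitz in $h$. Moreover, both $\|F_0\|_{\om_0}$ and its Lipschitz constant in $h$ are at most $C_0\kappa$.
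\end{Lem}

\begin{proof}
We estimate $\rr$. By \eqref{fp} and \eqref{blk2}, each bound below also holds for the Lipschitz constant of $\rr(x)$ with respect to all the $h_j$ and $F_j$. Write $W=\sum_{j\ne0}w_j$.

On $\Omega_0$, the term $\rr$ is supported in $\operatorname{supp}\zeta_0$, and $|\rr|\le C_0W\le C_0\kappa$ by Lemma \ref{sum}.

On $\frac12B_i$, the term $\rr$ vanishes for $d_i\le\rho_i$. The sum of the other fields is at most $CL\mu_i$, and $\mu_i\le w_i/\nu_i$ with $\nu_i\ge1$. Hence
\[
|\rr|\le C(Lw_i)^{1/\lm}L\mu_i\le CL^3\sa^{\frac1{2\lm}}\om_i .
\]

On $\Omega_i\setminus\frac12B_i$ we have $|\rr|\le CW^{1+1/\lm}+C_0W$ and $W\le CL\tilde w_i$. The choice of $\vartheta$ gives
\[
\tilde w_i^{1+1/\lm}=\sa^{\frac1{2\lm}}\nu_i^{\frac1{4\lm}}\om_i .
\]
So the first term is again at most $CL^3\sa^{1/(2\lm)}\om_i$. The second is at most $C_0\tilde w_i^{-1/\lm}\nu_i^{1/(4\lm)}\om_i$. This is $o(\om_i)$ as $\vr\to0$, because $\tilde w_i>\kappa$, and $\tilde w_i\to\infty$ wherever $\nu_i$ stays bounded below.

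Since $L^3\sa^{1/(2\lm)}$ is small, the contraction principle applies.
\end{proof}

From now on $\psi$ denotes the solution with $F=0$.

\begin{Lem}\label{nz}
For almost every $h$, the spinor $\psi$ has no zero. It is then an adapted stable solution.
\end{Lem}

\begin{proof}
There is no zero in $\Omega_0$, nor at the points of $\frac12B_i$ where $w_i\ge CL\mu_i$. So at any possible zero $x$, all the cut-off functions equal $1$, $W(x)\ge1/C_0$, and $\sa\nu_j\le CL\sa$ for all $j$.

Choose uniformly bounded linear maps $v\mapsto\delta h_j$ from $\mbs$ to $\cw_{N_j}$ such that $\delta\hat h_j(x)=w_j(x)v$. By \eqref{blk2} and Lemma \ref{wall}, the resulting change of $\psi(x)$ is $W(x)v$, up to an error of at most
\[
\big(C(L\sa)^{\frac1{3\lm}}W(x)+C_0\kappa\big)|v|\le\tfrac14W(x)|v| .
\]
Hence, for $x'$ near $x$, the map $v\mapsto\psi(x')$ is uniformly bi-Lipschitz on each $n$-dimensional slice of the parameter space in these directions. In such a slice, the parameters which produce a zero near $x$ form a Lipschitz image of a subset of $\R^m$. This is a null set, since $n>m$. We conclude by Fubini's theorem and a countable covering.

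Near each pole, $\psi$ coincides with one of the $\psi_i$. So (S1) and (S2) hold for small $F$.
\end{proof}

\subsection{Lower bounds for the length}\label{s53}

We first show that the wall adds a definite length. We use the local lemma \cite{EL} in the following form. Suppose that each of finitely many events has probability at most $p$, and is independent of the family of all the others apart from at most $d\geq1$ of them. If $4pd\le1$, then with positive probability none of the events occurs.

\begin{Lem}\label{gain}
There is $h^*$, within $1/(2\Theta)$ of the centers and with $h_j^*\in\cw_N^{\ga_j}$ for rich $j$, which has the following property. If $|h-h^*|\le\sa$, then for each $i$ there is a set of radii $t\in(3r_i,4r_i)$, of measure at least $r_i/2$, for which
\[
|\psi|\ge\tfrac12\sa^{\frac1{6\lm}}\mu_i\qquad\text{on }\partial B(p_i,t)\setminus\textstyle\bigcup_jB_j .
\]
\end{Lem}

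\begin{proof}
Call $j$ \emph{relevant} for $i$ if $\tilde w_j>\sa\mu_i$ at some point of $4B_i\setminus B_j$. At such a point $\nu_j^{1/2}>\sa(d_j/r_i)^\lm$. Therefore
\begin{equation}\label{rel}
r_j\le d_j\le\sa^{-2}r_i,\qquad d_j\le\max\{r_i,\sa^{-2/N_j}r_j\},\qquad d_j^3\le\sa^{-4}r_jr_i^2 .
\end{equation}
If $r_j<\sa^8r_i$, the last inequality gives $d_j\le\sa r_i(r_j/r_i)^s$. By \eqref{pack}, the radii $t$ whose sphere meets one of these small balls form a set of measure at most $CL\sa r_i$. We discard these radii.

Let $I_i$ be the set of the other relevant indices. It contains $i$. If $j\in I_i$, then by \eqref{rel} and \eqref{poor} the union $B_i\cup B_j$ has diameter at most
\[
C\min\{\sa^{-10}r_i,\ \sa^{-10}r_j,\ \sa^{-3/N}\vr\}.
\]
So \eqref{pack} shows that $|I_i|\le\sa^{-O(s)}$, and that each $j$ belongs to at most $\sa^{-O(s)}$ of the sets $I_i$.

We also discard the radii whose sphere comes within $r_i/(100|I_i|)$ of a point $p_j$ with $j\in I_i$. On the remaining spheres, outside $\bigcup B_j$, the field $\Xi_i=\sum_{j\in I_i}\hat h_j$ has Lipschitz constant at most $\sa^{-O(s)}\mu_i/r_i$. There we also have $\sum_{I_i}w_j\le\sa^{-O(s)}\mu_i$. By \eqref{blk2} and Lemma \ref{sum},
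\begin{equation}\label{err}
|\psi-\Xi_i|\le C_0+\big(\sa^{\frac1{3\lm}-O(s)}+CL\sa\big)\mu_i .
\end{equation}

Choose the $h_j$ independently and uniformly in the balls of radius $1/(2\Theta)$ about the centers, in $\cw_N^{\ga_j}$ or in $\cw_\lm$. Put $\beta=\sa^{1/(6\lm)}$. At a given point of $4B_i\setminus3B_i$, the event $|\Xi_i|\le2\beta\mu_i$ has probability at most $C\beta^m$, as one sees by varying $h_i$ alone. Using a net of $\sa^{-O(s)}\beta^{1-m}$ points, we find that a given remaining sphere contains a point outside $\bigcup B_j$ with $|\Xi_i|\le\beta\mu_i$ with probability at most $\sa^{-O(s)}\beta$.

By Markov's inequality, the event that such radii have measure more than $r_i/4$ has probability at most $\sa^{-O(s)}\beta$. This event depends only on the $h_j$ with $j\in I_i$. The local lemma gives a choice $h^*$ for which none of these events occurs. Finally, the right-hand side of \eqref{err} is much smaller than $\beta\mu_i$, and so is the effect on $\Xi_i$ of changing $h$ by $\sa$.
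\end{proof}

We must also show that the wall does not destroy the length provided by $\psi^0$. Call a point $x\notin\cu\cup\bigcup B_j$ \emph{bad} if $|\psi(x)|<\frac12|\psi^0(x)|$. Bad points lie outside $\Omega_0$, hence close to $\Sigma_0$. Put
\[
\delta=\sqrt s,\qquad R=\vr^{1-\delta/(2m)},
\]
and fix an $R$-net of $B(0,1)$ with $O(R^{-m})$ points.

\begin{Lem}\label{loss}
There is $h$ with $|h-h^*|\le\sa$ such that, for each point $o$ of the net, the radii $t\in(R,2R)$ for which $\partial B(o,t)$ contains a bad point form a set of measure at most $R/2$.
\end{Lem}

\begin{proof}
Keep $h_j=h_j^*$ for poor $j$. For rich $j$, choose $h_j-h_j^*$ independently and uniformly in the ball of radius $\sa$ in $\cw_N^{\ga_j}$. Call $j$ \emph{large} if $\rho_j>\vr^{1+\delta}$, and \emph{small} otherwise. Poor indices are small, by \eqref{poor}.

By \eqref{poor}, \eqref{pack} and \eqref{act}, the small indices which are active somewhere in $B(o,2R)$ satisfy
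\[
\sum R_j\le\vr^{1+\delta/2-O(s)}=o(R).
\]
So it is enough to consider bad points at which no small index is active.

Let $x$ be such a point, and put
\[
\psi^\sharp=\sum_{j\text{ large}}\psi_j,\qquad w=\max_{j\text{ large}}w_j .
\]
The inactive indices contribute at most $C_0\kappa$ to $\psi(x)$. In particular $|\psi^\sharp(x)|\le C_0$. The active ones satisfy $d_j\le\vr^{1-O(s)}$, and by \eqref{pack} there are at most $\vr^{-O(s)}$ of them. Since $\hat h_j$ is orthogonal to $\psi^0(p_j)$, each of them satisfies
\[
|\inp{\psi_j(x)}{\psi^0(x)}|\le C_0w_j\big(d_j^{1/3}w_j^{1/(3\lm)}+d_j\big).
\]
If $w(x)\le\vr^{-1/6}$, these terms add up to at most $\vr^{1/18-O(s)}$, and $x$ is not bad. Therefore
\begin{equation}\label{deep}
\vr^{-1/6}\le w(x)\le\vr^{-2\lm},\qquad|\psi^\sharp(x)|\le C_0 .
\end{equation}

Put $k=7m+1$. Consider fixed points $x_1,\dots,x_k\notin\bigcup B_j$, at mutual distances at least $R/(16k)$, with $w(x_l)\ge\vr^{-1/6}$. Let $j_l$ be a large index realizing $w(x_l)$. By \eqref{act}, $j_l$ is inactive at the other points. Vary $h_{j_l}$ in an $m$-dimensional subspace of $\cw_N^{\ga_{j_l}}$ on which the evaluation at $x_l$ is uniformly invertible, and freeze all the other variables. Project $\psi^\sharp(x_l)/w(x_l)$ onto $\R^m\cdot\ga_{j_l}$.

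By \eqref{blk2} and Lemmas \ref{sum} and \ref{wall}, the resulting map of $km$ variables is a uniformly invertible linear map, plus a map with Lipschitz constant $CL\sa^{1/(3\lm)}+o(1)$. So it is bi-Lipschitz, and
\begin{equation}\label{ball}
\mathbb P\big(|\psi^\sharp(x_l)|\le C_0+1\text{ for all }l\big)\le C_0'\prod_lw(x_l)^{-m}.
\end{equation}

Since $|D\psi_j|\le Cw_j/d_j$, elliptic estimates bound the H\"older norm of exponent $1-\delta$ of $\psi_j$, at the scale $d_j$. Moreover $d_j\ge\vr^{1+\delta}$ for large $j$. Hence, near a point satisfying \eqref{deep}, $\psi^\sharp$ varies by at most $1$ over distances $\vr^{1+O(\delta)}/w$. For each dyadic value of $w$, the corresponding part of a sphere $\partial B(o,t)$ has a net of this mesh with $\vr^{-O(\delta)}w^{m-1}$ points. These nets do not depend on $h$.

Summing \eqref{ball} over the nets and over the dyadic values, we find the following. For $k$ given radii at mutual distances at least $R/(16k)$, the probability that each of the $k$ spheres contains a point outside $\bigcup B_j$ satisfying \eqref{deep} is at most $\vr^{k/7}$.

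If the radii with this property have measure more than $R/4$, their separated $k$-tuples have measure at least $(R/8)^k$. By Markov's inequality, this has probability at most $C\vr^{k/7}=o(\vr^m)$. A union bound over $o$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PD}]
Take $h$ from Lemma \ref{loss}, and perturb it slightly so that Lemma \ref{nz} applies. The pointwise lower bounds of Lemmas \ref{gain} and \ref{loss} persist, with their constants halved. On $\ck$ we have $|\psi-\psi^0|\le C_0\kappa$.

Put $\cv=\cu\cup\bigcup3B_j$, and consider a curve starting in $\ck$, stopped when it first reaches $\bar\cv$. If it ends in $\overline{3B_i}$, it crosses $4B_i\setminus3B_i$ without meeting any $B_j$. By Lemma \ref{gain}, its length is at least
\[
\frac{r_i}2\Big(\frac14\sa^{\frac1{6\lm}}\mu_i\Big)^{1/\lm},
\]
and this number depends only on $m$.

Otherwise the curve ends in $\bar\cu$. Cut it into consecutive arcs, each ending when it first reaches distance $3R$ from its starting point, and a final shorter arc. A full arc which contains a bad point crosses one of the annuli $B(o,2R)\setminus B(o,R)$. So, by Lemma \ref{loss}, every full arc has a part of $g$-length at least $R/2$ on which $|\psi|\ge\frac14|\psi^0|$. Since $\psi^0$ is uniformly continuous and bounded below near $M\setminus\cu$, the length of the curve is at least $c\,d_{\psi^0}(\ck,\cu)-o(1)$, with $c$ depending only on $m$.

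It remains to treat the finitely many points of $\Sigma_0\setminus\cv$. We make them poles by Proposition \ref{PB}. This lowers $d_\psi(\ck,\cv)$ arbitrarily little, because the solution changes little outside tiny balls whose previous diameters were tiny. The new poles are at infinite distance from $\ck$. So we may add small balls about them to $\cv$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{Lem}\label{iter}
If there is an adapted stable solution, then Eq.~\eqref{SY} has a smooth nowhere vanishing solution $\psi$ on $M\setminus\Sigma$ such that $g_\psi$ is complete.
\end{Lem}

\begin{proof}
Write $\Sigma$ as a union of $b$ compact pieces, each lying in a chart as in Proposition \ref{PD}. Suppose that an adapted stable solution $\psi_k$ and a compact set $\ck_k\subset M\setminus\Sigma$ are given. By (S2), the poles have a neighborhood $\cu$ with $d_{\psi_k}(\ck_k,\cu)\ge1$. Apply Proposition \ref{PD} successively to the uncovered part of each piece. We obtain an adapted stable solution $\psi_{k+1}$ and an open set $\cv_k\supset\Sigma$ with
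\[
d_{\psi_{k+1}}(\ck_k,\cv_k)\ge c^b,\qquad|\psi_{k+1}-\psi_k|\le2^{-k-2}|\psi_k|\quad\text{on }\ck_k .
\]
Put $\ck_{k+1}=(M\setminus\cv_k)\cup\{\dist(\cdot,\Sigma)\ge1/k\}$, which contains $\ck_k$, and continue.

The $\psi_k$ converge locally uniformly on $M\setminus\Sigma$ to a solution $\psi$, with $|\psi|\ge\frac12|\psi_k|$ on $\ck_k$. So $\psi$ has no zero and is smooth.

Consider a curve which leaves every compact subset of $M\setminus\Sigma$. For large $k$, take the arc between its last point in $\ck_k$ and the next point in $\bar\cv_k$. This arc lies in $\ck_{k+1}$, so its length is at least $2^{-1/\lm}c^b$. These arcs do not overlap. Hence the curve has infinite length.
\end{proof}

In both theorems we may replace $\Sigma$ by the nowhere dense set $\partial\Sigma$. Indeed, $M\setminus\Sigma$ is a union of components of $M\setminus\partial\Sigma$.

\begin{proof}[Proof of Theorem \ref{main1}]
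If $\Sigma$ is empty, take a bubble. If it is one point, take the spinor $(\cos x_1-\sin x_1\,e_1)\cdot\ga$ on $\R^m$, with $|\ga|=1$. It solves \eqref{SY} and induces the flat metric.

Otherwise Proposition \ref{PA} gives an adapted stable solution, and Lemma \ref{iter} applies. If $\Sigma$ is finite, we use Proposition \ref{PB} finitely many times instead. The two-sided bound is then (S2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The set $\partial\Sigma$ has positive dimension, since it either equals $\Sigma$ or disconnects $M$. By Lemma \ref{iter}, we only have to produce one adapted stable solution.

Choose $s\le\frac12$ such that a compact piece of $\Sigma$, in a flat chart, has positive content $\mathcal H^s_\infty$. By \eqref{poor}, the covers of Subsection \ref{s51} contain rich sets for all small $\vr$. So there are rich sets whose scales $\rho$ tend to $0$ and whose base points $p$ tend to some $o\in\Sigma$. Let $\chi$ be a cut-off function in the chart, equal to $1$ near $o$. Let $\mathcal Y_p$ be the sum of $W^{1,q}(M)$ and the span of the spinors $\chi h(\cdot-p)$, with $h\in\cw_{N'}$ and $N'<N$. On this space, $D$ is computed away from $p$.

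We claim that, for large $N$, the map $u\mapsto(Du,u(x))$ from $\mathcal Y_o$ to $L^q(M)\times\mbs$ is onto for every $x\ne o$. Its range is closed. Its cokernel consists of the spinors $\Upsilon$ such that $D\Upsilon$ is a point charge at $x$, and whose Taylor series at $o$ has no term of degree less than $N-\lm$. These finite-dimensional spaces decrease with $N$, and by unique continuation they are eventually zero. Compactness then handles all $x$ outside a neighborhood of $o$. Once $D$ is onto, increasing $N$ by one gives harmonic spinors with an arbitrary leading pole, and these take all values at points near $o$. The claim follows.

Place on the rich sets the blocks $\psi_1$ of order $N$ given by Proposition \ref{PC}. Along a subsequence, their parameter balls contain a common $h^0$, which has no zero by \eqref{blk}. By the claim and Sard's theorem, there is $u^0\in\mathcal Y_o$ such that $\chi h^0(\cdot-o)+u^0$ is harmonic and has no zero on $M\setminus\{o\}$. This persists when $o$ is replaced by a nearby point $p$, and $D$ has uniformly bounded right inverses $\cg_p$ with values in $\mathcal Y_p$.

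Fix a small ball $B=B(p,\ell)$. Let $\zeta$ vanish on $B(p,\rho)$ and equal $1$ outside $B(p,2\rho)$. For a small bounded $g$ supported outside $B$, put
\[
u=u^0+\cg_pg,\qquad\psi=\chi\psi_1+\rho^N\zeta u ,
\]
where $\psi_1$ has the parameters $(h^0,F_1)$. Then $D\psi=f(\psi)+F$ provided that
\begin{align*}
F_1&=\one_B\big(f(\psi)-f(\psi_1)-\rho^N\nabla\zeta\cdot u+F\big),\\
g&=\rho^{-N}\one_{M\setminus B}\Big(f(\psi)+F-D\big(\chi(\psi_1-\rho^Nh^0(\cdot-p))\big)\Big).
\end{align*}
For $\rho\le|x-p|\le\ell$ we have $\rho^N|u|\le C|x-p||\psi_1|$. Hence, apart from $F$, the first right-hand side is $O(\rho^{1/2})$ in the norm of the block, and the second is $O(\rho^{1/3})$ in $L^\infty$. Their Lipschitz constants obey the same bounds. The contraction principle applies for small $\rho$ and $F$.

The solution has no zero, since $\psi_1$ dominates in $B$, and $\rho^{-N}\psi$ is close to $\chi h^0(\cdot-p)+u^0$ elsewhere. It is therefore an adapted stable solution, and the proof is complete.
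\end{proof}

\end{document}
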